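\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[titletoc,title]{appendix}
\usepackage[margin=1in]{geometry}

\title{Calabi--Yau Components of Maximal Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\Zp}{\mathbf{Z}_{(p)}}
\newcommand{\Fp}{\mathbf{F}_p}

\begin{document}

\maketitle

\begin{abstract}
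We prove Kuznetsov's conjecture on $n$-Calabi--Yau components of $n$-folds for surfaces and for varieties of maximal Albanese dimension, together with its extension to fractional Calabi--Yau categories. We disprove it for every $n \geq 3$, even for components which are derived categories of Calabi--Yau varieties. In all dimensions we show that a fractional Calabi--Yau component of dimension $n$ contains the structure sheaf of a general point and produces a pluricanonical form. The tools are a factorization into ghost maps, the cyclotomic Frobenius, and a purity theorem for semiorthogonal components.
\end{abstract}

\section{Introduction}

We determine the dimensions in which the following conjecture of Kuznetsov holds (\cite[Section 5]{Kuz19}, \cite[Conjecture 2.25]{Kuz16}): if $X$ is a smooth complex projective variety of dimension $n$ and $\cA \subset D(X) = D^b_{coh}(X)$ is a nonzero admissible subcategory which is Calabi--Yau of dimension $n$, then $X$ is a blow-up of a Calabi--Yau variety $Y$ and $\cA \cong D(Y)$. It is true for $n \leq 2$, and in any dimension if $X$ has maximal Albanese dimension (Theorem \ref{thm-main}). It is false for every $n \geq 3$ (Theorem \ref{thm-counter}).

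Failure for $n = 4$ was known. As Lin \cite{Lin21} points out, Abuaf \cite[Section 5]{Abu15} found Calabi--Yau components of fourfolds which are not derived categories of varieties. Lin expected the conjecture to hold for surfaces, and he formulated a version in which $\cA$ is assumed to be the derived category of a Calabi--Yau variety \cite[Conjecture 4.12]{Lin21}. Theorem \ref{thm-counter} disproves this version as well: we embed the derived category of a smooth quintic into that of a threefold which is not a blow-up of any Calabi--Yau variety, smooth or singular. On the positive side, blow-ups of Calabi--Yau varieties at points are treated in \cite{Lin21} under an extra hypothesis on $\cA$, and the case of a Calabi--Yau surface blown up at distinct points can be deduced from \cite[Section 5]{Pir20}.

Our positive results only require that a power of the Serre functor satisfies $S_{\cA}^m \cong [mn]$. They rest on Theorem \ref{thm-points}, which says in any dimension that the orthogonal of such an $\cA$ is supported on an $m$-canonical divisor. For $m = 1$ this is essentially known, by additivity of Hochschild homology; see \cite[Lemma 5.3]{Pir20} and \cite{Lin21}. Hochschild homology does not see pluricanonical forms, so $m > 1$ needs a different argument. We use a vanishing theorem for traces of nilpotent morphisms of Fourier--Mukai kernels. Its closest relative is the theorem of Brav, Gao and Wang that nilpotent endomorphisms in a smooth proper dg category have zero Hochschild trace in characteristic zero \cite[Theorem 1.3]{BGW26}. Like them, we reduce modulo $p$ and apply the cyclotomic Frobenius in the manner of Mathew \cite{Mat20}. To handle coefficients in a kernel, we factor a cyclic $p$-th power into many equivariant ghost maps.

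To pass from Theorem \ref{thm-points} to Theorem \ref{thm-main}, we show that $\cA$ is linear over the minimal model $Y$, using the rigidity arguments of Kawatani--Okawa \cite{KO15} and Pirozhkov \cite{Pir25}. The Calabi--Yau condition then makes the endomorphisms of a generator into a Frobenius algebra on $Y$, and we prove that this algebra is Azumaya. The preprint \cite{Kri26} studies admissible subcategories supported on the exceptional locus of a surface by other means; we do not use its results. One weak form of the conjecture remains open: for $n \geq 3$ we do not know whether $X$ is always birational to a possibly singular Calabi--Yau variety.

\section{Proofs of the Theorems}

Throughout, $X$ is a smooth connected complex projective variety of dimension $n \geq 1$ with canonical bundle $\omega$, and all functors are derived. As in \cite{Kuz19}, we identify Fourier--Mukai functors with their kernels. We write $\star$ for convolution of kernels and of morphisms of kernels, and $K^j$, $\theta^j$ for convolution powers. A morphism of kernels is an isomorphism as soon as it induces one on every object.

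Let $\cA \subset D(X)$ be admissible, and let $P, Q : D(X) \to \cA$ be the left and right adjoints of the inclusion. They are given by kernels, as are the unit $\eta: \cO_\Delta \to P$ and the counit $Q \to \cO_\Delta$ \cite{Kuz11}. Put $K = Q \star \Delta_*\omega$. The counit induces
$$
\theta : K \to \Delta_*\omega .
$$
The restriction of $K[n]$ to $\cA$ is the Serre functor $S_\cA$, and $K \cong K \star P$ because $K$ kills ${}^\perp\cA$. So the condition $S_\cA^m \cong [mn]$ means that there is an isomorphism of kernels $K^m \cong P$. The main question is whether $\theta$ can then be nilpotent. The following proposition will show that it cannot.

\begin{prop}
\label{prop-trace}
Let $\cL$ be a line bundle on $X$ and let $\theta : K \to \Delta_*\cL$ be any morphism in $D(X \times X)$. Assume that $K^{m+1} \cong K$ and $\theta^e = 0$ for some $m, e \geq 1$. Then $\theta$ induces the zero map
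$$
H^*(X, \Delta^*K) \to H^*(X, \Delta^*\Delta_*\cL).
$$
\end{prop}

The proof is in Appendix \ref{section-appendix}.

\begin{thm}
\label{thm-points}
Let $\cA \subset D(X)$ be a nonzero admissible subcategory with $S_\cA^m \cong [mn]$ for some $m \geq 1$. Then there is a nonzero $\sigma \in H^0(X, \omega^m)$ such that for every closed point $x$,
$$
\cO_x \in \cA \iff \sigma(x) \neq 0 .
$$
In particular, the support of $\cA^\perp$ is the zero locus of $\sigma$, and $\cA$ is not an orthogonal sum of two nonzero subcategories.
\end{thm}

\begin{proof}
Let $\varphi$ be the composite $P \cong K^m \xrightarrow{\theta^m} \Delta_*\omega^m$, and set
$$
\sigma = \varphi \circ \eta \in \Hom(\cO_\Delta, \Delta_*\omega^m) = H^0(X, \omega^m).
$$
Suppose $\sigma = 0$. Then $(\varphi \star \varphi) \circ (\eta \star \mathrm{id}_P) = \sigma \star \varphi = 0$. Since $\eta \star \mathrm{id}_P$ is an isomorphism, $\theta^{2m} = 0$. Also $K^{m+1} \cong K \star P \cong K$, so Proposition \ref{prop-trace} applies to $\theta$.

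Line bundles generate $D(X)$, so there is a line bundle $\cM$ with $P(\cM) \neq 0$. Then $\eta_\cM \neq 0$, and Serre duality gives $\beta : P(\cM) \to \cM \otimes \omega[n]$ with $\beta \circ \eta_\cM \neq 0$. As $P(\cM) \in \cA$, the map $\beta$ factors through $K(\cM)[n]$. Hence $\theta$ induces a nonzero map
$$
H^n(X \times X, K \otimes (\cM \boxtimes \cM^{-1})) = \Ext^n(\cM, K(\cM)) \to \Ext^n(\cM, \cM \otimes \omega) = H^n(X, \omega).
$$
By adjunction, this map is restriction to the diagonal followed by
$$
H^n(X, \Delta^*K) \to H^n(X, \Delta^*\Delta_*\omega) \to H^n(X, \omega).
$$
This contradicts Proposition \ref{prop-trace}. So $\sigma \neq 0$.

Multiplication by $\sigma$ on $\cO_x$ factors through $P(\cO_x)$. If $\sigma(x) \neq 0$, then $\cO_x$ is a summand of $P(\cO_x)$ and lies in $\cA$. Conversely, if $\cO_x \in \cA$, then $\eta$ and $\theta$ are isomorphisms on $\cO_x \cong \cO_x \otimes \omega$, and hence so is $\sigma$. The claim about supports follows because $\cA = {}^\perp(\cA^\perp)$. Finally, the condition $S^m \cong [mn]$ passes to orthogonal summands. Two nonzero summands would therefore both contain $\cO_x$ for general $x$, which is absurd.
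\end{proof}

\begin{remark}
Thus a uniruled $n$-fold has no fractional Calabi--Yau component of dimension $n$. It can come close: a smooth hypersurface of degree $n+1 \geq 3$ in $\mathbf{P}^{n+1}$ has one of dimension $n - \frac{2}{n+1}$ \cite{Kuz19}.
\end{remark}

In the next three lemmas $\cA$ and $\sigma$ are as in Theorem \ref{thm-points}, and $\cB = \cA^\perp$. We fix a classical generator $G$ of $\cA$ whose rank $r$ is nonzero. To obtain one, add to any generator enough copies of $Q(\cO_X)$, which has rank one by Theorem \ref{thm-points}.

\begin{lemma}
\label{lemma-section}
\begin{enumerate}
\item[(1)] An element of $\End(G)$ which is central in $\Ext^*(G,G)$ is the sum of a scalar and a nilpotent element.
\item[(2)] Let $\cN$ be a line bundle with $\cA \otimes \cN = \cA$ and $\cN^m \cong \cO_X$, and let $0 \neq s \in H^0(X, \omega \otimes \cN)$. Then $s : \Hom(F, F') \to \Hom(F, F' \otimes \omega \otimes \cN)$ is bijective for all $F, F' \in \cA$.
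\end{enumerate}
\end{lemma}

\begin{proof}
An element with two distinct eigenvalues would give a nontrivial central idempotent in $\Ext^*(G,G)$, and hence an orthogonal decomposition of $\cA$. This proves (1).

For (2), let $S' = K(\cN \otimes -)$, an autoequivalence of $\cA$. The Serre functor commutes with autoequivalences, so $S'^m \cong \mathrm{id}$. Multiplication by $s$ lifts to $\tau : \mathrm{id} \to S'$, and we must show that $\tau$ is an isomorphism. Consider
$$
z = S'^{m-1}\tau \circ \cdots \circ S'\tau \circ \tau : \mathrm{id} \to S'^m \cong \mathrm{id}.
$$
For general $x$ the map $\tau_{\cO_x}$ is invertible, so $z_{\cO_x}$ is a nonzero scalar. Since $\Ext^*(G, \cO_x) \neq 0$, naturality shows that $z_G$ is not nilpotent. By (1) it is invertible. Thus $\tau_G$ is split injective and $S'^{m-1}\tau_G$ is split surjective. So $\tau_G$ is an isomorphism, and therefore $\tau$ is.
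\end{proof}

The next lemma is the purity statement. It is a categorical form of the fact that a crepant proper birational morphism between smooth varieties is an isomorphism.

\begin{lemma}
\label{lemma-purity}
Let $f : X \to Y$ be a birational morphism to a smooth projective variety with $\omega_Y^m \cong \cO_Y$. Assume that $\cA \otimes f^*\cM = \cA$ for all line bundles $\cM$ on $Y$. Then $\cA \cong D(Y)$.
\end{lemma}

\begin{proof}
Let $E = f_*(G^\vee \otimes G)$, a dg algebra over $Y$ which is perfect as a complex. The functor $f_*(G^\vee \otimes -)$ from $\cA$ to quasi-coherent $E$-modules is fully faithful on the objects $G \otimes f^*\cM$ and their shifts, and takes them to the compact generators $E \otimes \cM$. So it identifies $\cA$ with the category of compact $E$-modules.

The trace $E \to f_*\cO_X = \cO_Y$ defines a pairing $(a,b) \mapsto \mathrm{tr}(ab)$ on $E$. By Grothendieck duality $E^\vee = f_*(G^\vee \otimes G \otimes \omega_{X/Y})$, and the map $E \to E^\vee$ given by the pairing is multiplication by the Jacobian $J \in H^0(X, \omega_{X/Y})$. Apply Lemma \ref{lemma-section}(2) with $\cN = f^*\omega_Y^{-1}$, $s = J$, $F = G \otimes f^*\cM$ and $F' = G[i]$. It shows that $E \to E^\vee$ is an isomorphism. So $E$ is a Frobenius algebra in the tensor category $D(Y)$.

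We now use the classical Casimir criterion for separability. Let $e : \cO_Y \to E \otimes E$ be the copairing. As in any Frobenius algebra, $(a \otimes 1)e = e(1 \otimes a)$. Hence the image $c \in H^0(Y,E) = \End(G)$ of $e$ under multiplication is central. At a general point of $Y$, the algebra $E$ is $\End(V)$ with its supertrace, where $V$ is a graded vector space of Euler characteristic $r$. There $c = r$. So $c$ is not nilpotent, and it is invertible by Lemma \ref{lemma-section}(1).

For a closed point $y$ let $E_y = H^*(E \otimes k(y))$. The element $c^{-1}e$ restricts to a separability element $\sum u_i \otimes v_i$ of this finite-dimensional graded algebra. Therefore $E_y$ is a product of some number $\nu(y)$ of algebras $\End(V_j)$, with the $V_j$ nonzero graded vector spaces. The map $a \mapsto \sum \pm u_i a v_i$, with Koszul signs, projects $E_y$ onto its center, which has dimension $\nu(y)$ and lies in degree $0$. This map is the fiber of an endomorphism of the perfect complex $E$. The trace of that endomorphism is a regular function on $Y$ with value $\nu(y)$ at $y$. Hence $\nu$ is constant, equal to its general value $1$.

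It follows that all fibers of $E$ are nonzero and that $E \otimes E^{op} \to \mathcal{H}om(E,E)$ is an isomorphism. That is, $E$ is a derived Azumaya algebra. By To\"en \cite{Toe12}, such algebras are classified up to Morita equivalence by $H^1_{\acute{e}t}(Y, \mathbf{Z}) \times H^2_{\acute{e}t}(Y, \mathbf{G}_m)$. As $Y$ is smooth, the first group vanishes and the second injects into the Brauer group of the function field. At the generic point $E$ is an endomorphism algebra. So $E$ is Morita equivalent to $\cO_Y$.
\end{proof}

\begin{lemma}
\label{lemma-surface}
Let $n = 2$ and let $f : X \to Y$ be a birational morphism to a smooth projective surface with $\omega_Y$ nef. Then $f$ contracts every component of $D = \mathrm{div}(\sigma)$.
\end{lemma}

\begin{proof}
The objects of $D(X)$ supported on $D$ form the bounded derived category of the coherent sheaves supported on $D$. A formal line bundle along $D$, that is, a compatible system $\xi = (\xi_k)$ of line bundles on the curves $kD$, acts on this category by tensor product. Let $\Pi$ be the group of those $\xi$ which have degree zero on every component of $D$.

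We first check that $\cB \otimes \xi \subset \cB$ for $\xi \in \Pi$; invariance of this kind is due to Pirozhkov \cite[Theorem 5.8]{Pir25}. Represent a classical generator $B$ of $\cB$ by a bounded complex of coherent $\cO_{kD}$-modules. The line bundles of multidegree zero on $kD$ form the connected algebraic group $\Pic^0(kD)$ \cite[Section 9.2]{BLR90}. The map $\Pi \to \Pic^0(kD)$ is surjective because coherent $H^2$ vanishes on a curve. By semicontinuity, the $\xi_k$ with $\Ext^*(G, B \otimes \xi_k) = 0$ form an open neighborhood $V$ of the identity. If $\xi_k \in V$, then $\cB \otimes \xi \subset \cB$. Since $V \cdot V = \Pic^0(kD)$, every element of $\Pi$ is a product of two such elements, and the claim follows.

Suppose a component $C$ of $D$ is not contracted. On each component $C_i$ of $D$ choose $\deg(f^*\omega_Y|_{C_i}) \geq 0$ general points, and through each of them a germ of a curve transverse to $C_i$. These define a formal effective Cartier divisor $\Sigma$ with $\xi = \cO(\Sigma) \otimes f^*\omega_Y^{-1} \in \Pi$. The equation of $\Sigma$ times the Jacobian of $f$ is a formal section $s$ of $\omega \otimes \xi$ which does not vanish at a general point $x \in C$. Consider the triangle
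$$
A' \to \cO_x \to B' \xrightarrow{\delta} A'[1], \qquad A' \in \cA,\ B' \in \cB,
$$
whose terms are supported on $D$. The group $\Hom(B', A' \otimes \omega \otimes \xi[1])$ is Serre dual to $\Ext^1(A', B' \otimes \xi^{-1}) = 0$, so $s \circ \delta = 0$. Hence $\delta$ vanishes on the stalks at $x$ of the cohomology sheaves. Since $\cO_x$ has length one, the long exact sequence shows that $A'$ or $B'$ is zero near $x$.

If $B'$ is, then $\cO_x$ is a summand of $A'$, which contradicts $\sigma(x) = 0$. If $A'$ is, then the isomorphism $\Ext^*(G, A') \to \Ext^*(G, \cO_x)$ is the zero map. This is impossible because $G$ has nonzero rank.
\end{proof}

\begin{thm}
\label{thm-main}
Assume that $n \leq 2$ or that $X$ has maximal Albanese dimension. Let $\cA \subset D(X)$ be a nonzero admissible subcategory with $S_\cA^m \cong [mn]$. Then there is a birational morphism $f : X \to Y$ to a smooth projective variety with $\omega_Y^m \cong \cO_Y$, and $\cA \cong D(Y)$.
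\end{thm}

For $m = 1$ this is Kuznetsov's conjecture. For arbitrary $m$ it shows that a surface has a fractional Calabi--Yau component of dimension two exactly when its Kodaira dimension is zero, and that the component is then equivalent to the derived category of the minimal model.

\begin{proof}
By Theorem \ref{thm-points}, $X$ has nonnegative Kodaira dimension. If $n = 2$, let $f : X \to Y$ be the map to the minimal model. By Lemma \ref{lemma-surface}, $\sigma$ trivializes $\omega_Y^m$ outside a finite set, so $\omega_Y^m \cong \cO_Y$. Moreover $\cB$ is supported over a finite subset of $Y$, near which any line bundle $\cM$ is trivial. So $f^*\cM$ preserves $\cB$, and hence $\cA$. Lemma \ref{lemma-purity} finishes this case.

A curve of positive genus has maximal Albanese dimension. So it remains to treat the case where the Albanese map $f : X \to Y$ is generically finite onto its image. Then there is a nonzero $s \in H^0(X, \omega)$. Every admissible subcategory is preserved by all $\xi \in \Pic^0(X)$ \cite{KO15}. Apply Lemma \ref{lemma-section}(2) with $\cN = \cO_X$, $F = G$ and $F' = G \otimes \xi[i]$. Since $r \neq 0$, the sheaf $\cO_X$ is a summand of $G^\vee \otimes G$, and we obtain
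$$
H^i(X, \xi) \cong H^i(X, \omega \otimes \xi) \quad \text{for all } i.
$$
For $\xi \neq \cO_X$ this gives $H^0(X, \omega \otimes \xi) = 0$. On a variety of maximal Albanese dimension that forces all cohomology of $\omega \otimes \xi$ to vanish \cite[Lemma 1.8]{EL97}. So $H^*(X, \xi) = 0$ for $\xi \neq \cO_X$.

By Mukai's equivalence \cite{Muk81}, the cohomology sheaves of $f_*\cO_X$ are therefore unipotent vector bundles. In particular $f$ is surjective. The trace splits $\cO_Y$ off $R^0f_*\cO_X$, and the complement is a unipotent bundle without sections, hence zero. So $f$ is birational. Finally, for $A \in \cA$ and $B \in \cB$, the complex $f_*(A^\vee \otimes B)$ has no cohomology after any twist by $\Pic^0(Y)$, so it is zero. Thus $\cA \otimes f^*\cM = \cA$ for all $\cM$, and Lemma \ref{lemma-purity} applies.
\end{proof}

\begin{thm}
\label{thm-counter}
Let $n \geq 3$.
\begin{enumerate}
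\item[(1)] There are smooth projective $n$-folds $X$ and $Y$ with $\omega_Y \cong \cO_Y$, and a fully faithful Fourier--Mukai functor $D(Y) \to D(X)$, such that $X$ has no birational morphism to a normal projective variety with trivial canonical class. For $n = 3$ one can take $Y$ to be a quintic.
\item[(2)] There is a smooth projective $n$-fold which has a nonzero $n$-Calabi--Yau component but is not birational to any smooth projective variety with trivial canonical bundle.
\end{enumerate}
\end{thm}

\begin{proof}
In both parts we construct a threefold and multiply it by an abelian variety $W$ of dimension $n-3$.

(1) In $\mathbf{P}^4$ consider the incident lines $\ell = \{x_2 = x_3 = x_4 = 0\}$ and $\Gamma = \{x_1 = x_3 = x_4 = 0\}$. A general quintic $Y = \{x_1x_2 g_2 + x_3 g_3 + x_4 g_4 = 0\}$ containing them is smooth. The bundle $N_{\ell/Y}$ is the kernel of the map $\cO(1)^3 \to \cO(5)$ given by $(x_1g_2, g_3, g_4)$. It has no sections when this triple is $(x_1^4, x_0^2x_1^2, x_0^4)$, so $N_{\ell/Y} \cong \cO(-1)^2$ for general $Y$. Choose a point $q \in \ell$ lying on no other line of $Y$ in the plane spanned by $\ell$ and $\Gamma$. Write $H$ for the hyperplane class and its pullbacks. We blow up three times.
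\begin{itemize}
\item Let $X_1$ be the blow-up of $Y$ along $\Gamma$ and $q$, with exceptional divisors $E_\Gamma$ and $E_q$. The strict transform $C$ of $\ell$ has normal bundle $\cO(-2) \oplus \cO(-3)$.
\item Let $X_2$ be the blow-up of $C$, with exceptional divisor the Hirzebruch surface $E_1 \cong \mathbf{F}_1$. The normal bundle of its negative section $C_1$ has subbundle $\cO(-1)$ and quotient $\cO(-2)$, so it is $\cO(-1) \oplus \cO(-2)$.
\item Let $X_3$ be the blow-up of $C_1$, with exceptional divisor $E_2 \cong \mathbf{F}_1$. We keep the name $E_1$ for the strict transform. The curve $C_2 = E_1 \cap E_2$ is the negative section of both surfaces, so its normal bundle is $\cO(-1)^2$.
\end{itemize}
Let $X$ be the compact complex manifold obtained by the Atiyah flop of $C_2$, and let $C^+$ be the flopped curve. We use a superscript $+$ for transforms of divisors.

We claim that $X$ is projective. On $X_1$ the divisors $H - E_\Gamma$ and $H - E_q$ are base point free, and define the projections from $\Gamma$ and from $q$. A curve contracted by both is the strict transform of a line of $Y$ through $q$ which meets $\Gamma$, so it is $C$. Their sum thus defines a morphism $X_1 \to X_0$ to a projective variety which contracts only the curve $C$. It induces a morphism $X \to X_0$. The positive-dimensional components of the fibers of this morphism are $C^+$ and the two planes $E_1^+$ and $E_2^+$. If $\phi_i$ is a fiber of the ruling of $E_i$, the intersection numbers on $X_3$ are
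$$
\begin{array}{c|rrr}
 & \phi_1 & \phi_2 & C_2 \\ \hline
E_1 & -2 & 1 & -1 \\
E_2 & 1 & -1 & -1 \\
H & 0 & 0 & 1
\end{array}
$$
So $R = -4E_1 - 6E_2 - 11H$ has degrees $2, 2, -1$ on these curves. Each $\phi_i$ meets $C_2$ once and becomes a line in $E_i^+$. Hence $R^+$ has degree $R \cdot \phi_i + R \cdot C_2 = 1$ on this line, and degree $-R \cdot C_2 = 1$ on $C^+$. Thus $R^+$ is ample over $X_0$, which proves the claim.

Pullback and the flop equivalence of \cite{BO95} give a fully faithful functor $D(Y) \to D(X_3) \cong D(X)$, and so also one $D(Y \times W) \to D(X \times W)$.

Suppose $g : X \times W \to Z$ is a birational morphism, with $Z$ normal and projective and $K_Z \sim 0$. The divisor $D = E_\Gamma^+ + 2E_q^+ + E_1^+ + 2E_2^+$ is a canonical divisor of $X$. So $g_*(D \times W)$ is an effective canonical divisor of $Z$, and it must be zero. Put
$$
Y^\circ = Y \setminus (\ell \cup \Gamma) = X \setminus (D \cup C^+).
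$$
Then $g$ maps an open subset of $Y^\circ \times W$ isomorphically onto an open subset of $Z$ whose complement has codimension at least two. Let $\cL$ be ample on $Z$. The restriction of $g^*\cL$ to $Y^\circ \times W$ extends to a line bundle $\cO(a) \boxtimes \cM$ on $Y \times W$ with the same section ring as $\cL$. This bundle is big, so $a > 0$ and $\cM$ is big. Big line bundles on abelian varieties are ample, so $\cO(a) \boxtimes \cM$ is ample. Hence the birational map $Z \dashrightarrow Y \times W$ is an isomorphism. It follows that $X \dashrightarrow Y$ is a morphism, so $H^+$ is nef. But $H^+ \cdot C^+ = -1$.

(2) Let $Y_0$ be a quintic threefold whose only singularity is one node. It is factorial \cite{Che10}, so its class group is generated by the hyperplane class. Let $X$ be the blow-up of the node, with exceptional quadric $\Sigma$. Then $\omega = \cO_X(\Sigma)$ and $\omega|_\Sigma = \cO(-1,-1)$. The bundles $\cO(-1,-1)$, $\cO(-1,0)$ and $\cO(-2,-1)$ on $\Sigma$ have no cohomology, so $\cO_\Sigma(-1,-1), \cO_\Sigma(0,-1)$ is an exceptional pair in $D(X)$. Let $\cB$ be the subcategory it generates and let $\cA = {}^\perp\cB$, which contains $\cO_X$. (This is the derived category of a non-projective small resolution; compare \cite[Section 5]{KS22}.)

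If $F \in \cA$, then $F|_\Sigma \in \langle \cO, \cO(1,0) \rangle$. So the cone $F \otimes \omega|_\Sigma$ of the map $F \to F \otimes \omega$ lies in $\cB$. The induced morphism of kernels $P \cong Q \star P \to K \star P \cong K$ is therefore an isomorphism. Thus $\cA$ is $3$-Calabi--Yau, and $\cA \boxtimes D(W) \subset D(X \times W)$ is $n$-Calabi--Yau.

Suppose $X \times W$ is birational to a smooth projective $Z$ with trivial canonical bundle. Both $Z$ and $Y_0 \times W$ are terminal with trivial canonical class, so they are isomorphic in codimension one \cite[Theorem 3.52]{KM98}. Since $H^1(X, \cO_X) = 0$, every Weil divisor class on $Y_0 \times W$ has the form $\cO(a) \boxtimes \cM$. As in (1), an ample class on $Z$ gives a big, hence ample, class on $Y_0 \times W$. So $Z \cong Y_0 \times W$, which is singular, a contradiction.
\end{proof}

\begin{appendices}

\section{Traces of Nilpotent Morphisms}
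\label{section-appendix}

For a dg algebra $\Lambda$ over a commutative ring and a bimodule $M$, we write $\HH(\Lambda; M)$ for the Hochschild complex relative to the base ring, and $M^{j}$ for the $j$-th derived tensor power of $M$ over $\Lambda$. The cyclic group $C_p$ acts on $\HH(\Lambda; M^p)$ by rotating the factors.

A \emph{ghost} is a morphism in a derived category which is zero on cohomology. We need a simple case of the principle that long compositions of ghosts vanish; see \cite{Chr98} and \cite[Proposition 1]{Ola21}. A ghost $F \to F'$ with $F \in D^{\leq c}$ factors through $\tau^{\leq c-1}F'$. By induction, a composition of $t$ ghosts starting at $F$ factors through an object of $D^{\leq c-t}$. So a map from $D^{\leq c}$ to $D^{\geq -c}$ which begins with $2c+1$ ghosts is zero.

\begin{lemma}
\label{lemma-ghosts}
Let $\Lambda$ be a dg algebra over a field $k$, and let $\theta : M \to N$ be a morphism in the derived category of bimodules with $\theta^e = 0$. If $p \geq (e+1)^t$, then in $D(k[C_p])$ the map $\HH(\Lambda; M^p) \to \HH(\Lambda; N^p)$ is a composition of $t$ ghosts followed by one further map.
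\end{lemma}

\begin{proof}
Represent $\theta$ by an inclusion $M \subset N$ with $M$ and $N/M$ semi-free. Every bimodule built from these below has a finite filtration, split as graded bimodules, whose quotients are tensor products of copies of $M$ and $N/M$. So ordinary tensor products compute the derived ones. In particular $\HH(\Lambda; N^p)$ is the ordinary cyclic tensor product of $p$ copies of $N$. Let $F_j$ be the subcomplex spanned by the tensors with at most $j$ factors outside $M$. This gives a $C_p$-stable filtration
$$
\HH(\Lambda; M^p) = F_0 \subset F_1 \subset \cdots \subset F_p = \HH(\Lambda; N^p).
$$
Put $b = j+1$. We claim that $F_j \to F_{j + be}$ is a ghost whenever $j + be \leq p$. The lemma follows on taking $j = (e+1)^i - 1$ for $i = 0, \dots, t-1$.

Since $M^e \to N^e$ is zero in the derived category of bimodules, $N^e \to N^e/M^e$ is split injective there. Hence so is $(N^e)^b \to (N^e/M^e)^b$. If $U$ is the kernel of the latter map, the inclusion $U \to N^{be}$ is therefore zero in the derived category. Let $V \subset N^{p - be}$ be spanned by the tensors with at most $j$ factors outside $M$. Divide the first $be$ positions into $b$ blocks of length $e$. A tensor with at most $j$ factors outside $M$ has a block lying in $M^e$. So
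$$
F_j \subset \HH(\Lambda; U \otimes_\Lambda V) \subset \HH(\Lambda; N^{be} \otimes_\Lambda V) \subset F_{j+be}.
$$
The middle inclusion is zero on cohomology. It need not be equivariant, but being a ghost does not depend on the action.
\end{proof}

In the next lemma $p$ is prime and a bar denotes derived reduction modulo $p$.

\begin{lemma}
\label{lemma-frobenius}
Let $\Lambda$ be a dg $\Zp$-algebra which is perfect as a complex, and let $\theta : M \to N$ be a morphism of perfect bimodules. Assume that $\HH(\Lambda; M)$ and $\HH(\Lambda; N)$ have free cohomology, concentrated in degrees $[-c,c]$ with $c < p$. If $\HH(\bar\Lambda; \bar M^p) \to \HH(\bar\Lambda; \bar N^p)$ is zero in $D(\Fp[C_p])$, then $\HH_*(\Lambda; M) \to \HH_*(\Lambda; N)$ is zero modulo $p$.
\end{lemma}

\begin{proof}
Let $T = \THH(\Zp)$. We use three facts about topological Hochschild homology.
\begin{enumerate}
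\item[(a)] $\pi_0T = \Zp$, and $\pi_iT = 0$ for $0 < i < 2p-1$ \cite{Bok85}.
\item[(b)] $\THH(\Lambda; M)$ is a $T$-module with $\THH(\Lambda; M) \otimes_T \Zp \simeq \HH(\Lambda; M)$, as one sees by comparing cyclic bar constructions; compare \cite[Section 2.2]{Mat20}.
\item[(c)] There is a Frobenius map $\THH(\Lambda; M) \to \THH(\Lambda; M^p)^{tC_p}$, natural in the pair $(\Lambda, M)$ \cite[Theorem D]{KMN23}. It is induced by the Tate diagonal on the terms of the cyclic bar construction. The Tate diagonal is lax symmetric monoidal \cite[Section III.3]{NS18}, so this map is linear over $T \to T^{tC_p}$.
\end{enumerate}
Put $\Theta(M) = \HH(\bar\Lambda; \bar M^p)^{tC_p}$. Composing (c) with the natural map to $\Theta(M)$ and extending scalars gives
$$
\psi_M : \THH(\Lambda; M) \otimes_T \Fp^{tC_p} \to \Theta(M).
$$

We claim that $\psi_M$ is an equivalence and $\THH(\Lambda; M)$ is a perfect $T$-module for every perfect $M$. The functor $\Theta$ is exact. Indeed, for the filtration in the proof of Lemma \ref{lemma-ghosts}, the group $C_p$ freely permutes the summands of $F_j/F_{j-1}$ when $0 < j < p$, so these quotients have trivial Tate construction. It thus suffices to treat $M = \Lambda \otimes \Lambda$. Let $V$ be the complex underlying $\Lambda$. The map of pairs $(\Zp, V) \to (\Lambda, \Lambda \otimes \Lambda)$, $v \mapsto v \otimes 1$, induces equivalences on $\THH$ and on $\Theta$, by cyclic invariance. Since $V$ is perfect, exactness reduces us further to the pair $(\Zp, \Zp)$. There $\psi$ is the identity, and the claim follows.

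Next, $\THH(\Lambda; M)$ is a free $T$-module. It is bounded below, so it is $(-c)$-connective by (b). By (a) and $c < p$, a homogeneous basis of $\HH_*(\Lambda; M)$ lifts to $\pi_*\THH(\Lambda; M)$. The resulting map from a free $T$-module is an equivalence, because its cone is bounded below and is killed by $- \otimes_T \Zp$. The same holds for $N$.

In these bases the entries of the matrix of $\THH(\theta)$ lie in groups $\pi_iT$ with $i \leq 2c < 2p-1$. By (a) they vanish unless $i = 0$, so this matrix is the matrix of $\HH_*(\theta)$. By hypothesis $\Theta(\theta) = 0$. Since $\psi_N$ is an equivalence, the matrix becomes zero in $\pi_0\Fp^{tC_p} = \Fp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-trace}]
The data $X, \cL, K, \theta$, the isomorphism $K^{m+1} \cong K$ and the relation $\theta^e = 0$ descend to a finitely generated subring $R \subset \mathbf{C}$, with $X$ smooth and projective over $R$ and $K$ perfect. After localizing $R$, the source, target and cokernel of the map in question are free, so its rank is unaffected by base change. We may therefore specialize to $R = \cO_F[1/d]$, where $F$ is a number field and $R$ is \'etale over $\mathbf{Z}[1/d]$. Then $X \times_R X$ is open and closed in $X \times_{\mathbf{Z}[1/d]} X$, and extending kernels by zero affects neither convolution nor $\Delta^*$. So we may regard $X$ as a smooth projective scheme over $\mathbf{Z}[1/d]$.

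Let $\Lambda$ be the dg endomorphism algebra of a generator of the perfect complexes on $X$. Perfect kernels correspond to perfect $\Lambda$-bimodules, convolution to $\otimes_\Lambda$, and $R\Gamma(X, \Delta^*-)$ to $\HH(\Lambda; -)$, compatibly with base change \cite[Section 8]{Toe07}. Let $M$ and $N$ correspond to $K$ and $\Delta_*\cL$.

There is an integer $c$ such that $\HH(\Lambda; M)$ and $\HH(\Lambda; N)$ lie in degrees $[-c,c]$ and, for all primes $p \nmid d$,
$$
\HH(\bar\Lambda; \bar M^p) \in D^{\leq c}, \qquad \HH(\bar\Lambda; \bar N^p) \in D^{\geq -c}.
$$
The first bound holds because $M^p$ is isomorphic to one of $M, \dots, M^m$. The second holds because $\Delta^*\Delta_*\cL^p$ has cohomology sheaves in degrees $[-n, 0]$ on every fiber.

Let $p \nmid d$ be a prime with $p \geq (e+1)^{2c+1}$. By Lemma \ref{lemma-ghosts}, the map $\HH(\bar\Lambda; \bar M^p) \to \HH(\bar\Lambda; \bar N^p)$ begins with $2c+1$ ghosts, so it is zero in $D(\Fp[C_p])$. By Lemma \ref{lemma-frobenius}, the map $\HH_*(\Lambda; M) \to \HH_*(\Lambda; N)$ of free $\mathbf{Z}[1/d]$-modules vanishes modulo $p$. This holds for infinitely many $p$, so the map is zero.
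\end{proof}

\end{appendices}

\end{document}
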